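\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Rb}{\overline{\mathbb R}}
\newcommand{\CR}{\mathcal R}
\newcommand{\CM}{\mathcal M}
\newcommand{\CL}{\mathcal L}
\newcommand{\cc}{\mathfrak c}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}

\title[Space-filling maps in noiseless structures]{Space-filling maps in noiseless expansions of the real field}
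\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study dimension in noiseless expansions of the real field, that is, those in which every definable set has interior or is nowhere dense. Hieronymi and Miller asked whether in such a structure the topological and Assouad dimensions agree on all definable sets. We prove that they need not. We construct a function from a Cantor set onto $\R$ which generates a noiseless structure defining, for every $n$, a set of topological dimension $0$ and Assouad dimension $n$. Consequences include: (i) a noiseless structure can define a surjection from the line onto the plane, (ii) it need not have a noiseless expansion with definable Skolem functions, and (iii) the agreement of the two dimensions is not preserved under elementary equivalence.
\end{abstract}

\maketitle

\section{Introduction}

A good notion of dimension is among the first things one asks of a tame geometry. In an o-minimal expansion of the real field $\Rb=\la\R,<,+,\cdot\ra$, all the usual dimensions agree on definable sets, and no definable map can raise them. Miller's tameness program \cite{miller} seeks weaker conditions under which such features survive. A central condition is that every definable subset of $\R$ either has interior or is nowhere dense. Structures with this property are called \emph{noiseless}, or \emph{i-minimal}. They include all o-minimal and d-minimal expansions of $\Rb$, as well as expansions by suitable Cantor sets \cite{fkms,fm,hier}. In this paper we show that noiselessness alone does not yield a dimension theory.

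Let us recall what is known. For a non-empty set $X\sub\R^n$, we write $\ind X$ for its topological (small inductive) dimension and $\Dim X$ for its Assouad dimension. The \emph{naive dimension} $\dim X$ is the largest $k$ such that some coordinate projection of $X$ to $\R^k$ has interior. In a noiseless structure, definable functions on open sets are continuous off a nowhere dense set \cite{miller}. Moreover, by Hieronymi--Miller \cite{hm}, every non-empty definable set satisfies
\[
\ind X\le \dim X=\Dim X.
\]
They show that if $\ind=\Dim$ on all definable sets, then the structure is noiseless, and they leave the converse open \cite[after Corollary 1.5]{hm}.\medskip

\noindent\textbf{Question (Hieronymi--Miller).} \emph{In a noiseless expansion of $\Rb$, do $\ind$ and $\Dim$ agree on all definable sets?}\medskip

The answer is positive if no Cantor set is definable \cite[Corollary 1.6]{hm}. Equality also holds for projections of closed definable sets, whenever $\Z$ is not definable \cite[Theorem A]{hm}; see \cite{forn,fhw} for the dimension theory of those sets. Very recently, the proof of Miller's conjecture in \cite{mc} extended this to all sets definable in the \emph{open core}, the reduct generated by the open definable sets. A counterexample must therefore define a Cantor set, and it cannot be generated by its closed sets. We obtain one by adding a single function to the Cantor set
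\[
K=\Big\{\sum_{n\in X}10^{-(n+1)!}: X\sub\N\Big\}.
\]

\noindent\textbf{Main Theorem (\ref{main}).} \emph{There is a function $G:K\to\R$ such that:}
\begin{enumerate}
\item \emph{$\la\Rb,G\ra$ is noiseless, and its open core is $\la\Rb,K\ra$.}
\item \emph{For every $n\ge1$, $\la\Rb,G\ra$ defines a surjection $K\to\R^n$ whose graph has topological dimension $0$, and naive and Assouad dimension $n$.}
\end{enumerate}

\noindent In particular, the naive dimension is not invariant under definable bijections, and no other dimension function can replace it (Corollary \ref{consequences}). One might still hope that invariance holds whenever the three dimensions agree. Our second theorem rules this out.\medskip

\noindent\textbf{Theorem \ref{second}.} \emph{There is $G':K\to\R$ such that $\la\Rb,G'\ra$ is elementarily equivalent to $\la\Rb,G\ra$, and $\ind=\dim=\Dim$ on all non-empty sets definable in $\la\Rb,G'\ra$.}\medskip

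We next explain the idea of the proof. Identify $K$ with the power set of $\N$, and let $\Omega$ be its quotient by equality modulo finite sets. The function $G$ is induced by a \emph{generic} function $g:\Omega\to\R$, which is surjective by genericity. The point is that $\la\Rb,K\ra$ induces on $K$ only relations recognized by finite automata. As a result, a definable subset of $\Omega$ is either finite or of size continuum. Now let $u\in\R^n$ vary off a suitable nowhere dense set. The elements of $\Omega$ that are algebraic over $u$ by a given formula are locally constant in $u$. So there are only countably many of them in all, and hence only finitely many. Thus a generic $u$ gives access to no new values of $g$. It follows that every definable set agrees, off a nowhere dense set, with one definable in $\la\Rb,K\ra$ (Theorem \ref{structure}).

Several ingredients come from earlier work. Section \ref{sec-base} is a version, for our particular $K$, of the analysis of sparse sets and Cantor sets by Friedman--Miller \cite{fm}, Friedman--Kurdyka--Miller--Speissegger \cite{fkms} and, most closely, Hieronymi \cite{hier}. We give direct proofs of the uniform statements that we need. Lemma \ref{mixing} adapts to tuples the splicing argument used for cardinality quantifiers on $\omega$-automatic structures \cite{krb,kl}. Generic functions go back to Winkler \cite{winkler}; see also \cite{cp}. Generic expansions that preserve an o-minimal open core appear in \cite{bch,dms}, and the use of generic tuples to control open sets is in the spirit of \cite{bh}. Finally, Johnson \cite{johnson} has constructed space-filling functions in a visceral theory. In his setting, unlike ours, dimension remains invariant under definable bijections.

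Section \ref{sec-setting} fixes the setting. In Section \ref{sec-base} we analyze $\la\Rb,K\ra$, and in Section \ref{sec-generic} its expansions by generic functions. The Main Theorem is proved in Section \ref{sec-main}. In Section \ref{sec-opt} we show that the shape of our example is forced, prove Theorem \ref{second}, and list some open questions.

\section{The setting}\label{sec-setting}

Let $\N=\{0,1,\dots\}$ and $q_n=10^{-(n+1)!}$, so that $q_n=q_{n-1}^{\,n+1}$ for $n\ge1$. The map $X\mapsto\sum_{n\in X}q_n$ is a homeomorphism from $2^\N$ onto $K$. We denote its inverse by $\supp$. For $s\in K\sm\{0\}$, let $o(s)=\min\supp(s)$. Then
\[
q_{o(s)}\le s<2q_{o(s)}.
\]
We put $\CR_0=\la\Rb,K\ra$. For $s,s'\in K$, we write $s\sim s'$ if $\supp(s)$ and $\supp(s')$ have finite symmetric difference. Let $\Omega=K/{\sim}$, and let $[s]$ be the class of $s$.

The next lemma is an explicit instance of the fact that every Cantor set defines the monadic second order theory of one successor \cite{hw}.

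\begin{lemma}\label{digits}
The set $\{(q_n,s):s\in K,\ n\in\supp(s)\}$ and the relation $\sim$ are $\emptyset$-definable in $\CR_0$.
\end{lemma}
\begin{proof}
Let $r_n=\sum_{m>n}q_m$. The bounded components of $\R\sm K$, which we call gaps, are the intervals $(w+r_n,w+q_n)$ with $w\in K$ and $\supp(w)\sub\{0,\dots,n-1\}$. Their lengths $q_n-r_n$ strictly decrease with $n$. The leftmost gap of each length is $(r_n,q_n)$, so the set of these pairs is definable. Moreover, $n\in\supp(s)$ if and only if $e\le s\le e+r_n$ for the right endpoint $e$ of some gap of length $q_n-r_n$. Finally, $s\sim s'$ says that $s$ and $s'$ have the same digit at every sufficiently small $q_n$.
\end{proof}

We therefore regard $\CR_0$ as a two-sorted structure, with a real sort, the sort $\Omega$, and the quotient map $K\to\Omega$. We denote its countable language by $\CL_0$, and let $\CL=\CL_0\cup\{g\}$, where $g$ is a symbol for a function from $\Omega$ to the real sort. Given $g:\Omega\to\R$, we put $\CR_g=\la\CR_0,g\ra$. If $G(s)=g([s])$, then $\CR_g$ and $\la\Rb,G\ra$ define the same subsets of each $\R^n$.

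\subsection*{Notation-terminology}
`Definable' allows parameters, and `$\CL_0$-definable' means definable in $\CR_0$. By $\acl$ we always mean algebraic closure in the language $\CL_0$. A \emph{$\emptyset$-semialgebraic} map is one that is $\emptyset$-definable in $\Rb$. Variables may stand for tuples, and the letters $\omega,\omega_i$ are reserved for the sort $\Omega$. The maps $[\,\cdot\,]$ and $g$ are applied to tuples coordinatewise. We write $\cl(X)$ for the topological closure of $X$, and $\cc$ for the cardinality of the continuum.

We view $y\in K^k$ as an infinite word over the alphabet $\{0,1\}^k$. A set $S\sub K^k$ is \emph{regular} if it is recognized by a B\"uchi automaton. This means that there is a finite non-deterministic automaton such that $y\in S$ if and only if some run on $y$ visits an accepting state infinitely often.

\subsection*{Basic facts}

\begin{fact}[B\"uchi \cite{buchi}]\label{buchi}
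The regular sets are closed under boolean operations, products, permutations of coordinates and projections.
\end{fact}

\begin{fact}[{\cite[1.1, 1.4 and Section 2]{hm}}]\label{hmfact}
In a noiseless expansion of $\Rb$, every definable set has interior or is nowhere dense, and every non-empty definable set $X$ satisfies $\ind X\le\dim X=\Dim X$.
\end{fact}

\begin{fact}[{Mycielski, see \cite[19.1]{kechris}}]\label{mycielski}
Given countably many meager sets $Z_i\sub\R^{n_i}$, there is a Cantor set $C\sub\R$ such that no tuple of distinct elements of $C$ belongs to any $Z_i$.
\end{fact}

\section{The real field with the Cantor set}\label{sec-base}

In this section we describe the sets definable in $\CR_0$. All variables are of the real sort. The result that we use later is Proposition \ref{base}.

\subsection{Polynomials on $K$}
Elements of $K$ with different leading digits have very different sizes. For multi-indices $\alpha\ne\beta$, write $\alpha\prec\beta$ if $\alpha_i<\beta_i$ at the last index $i$ where they differ.

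\begin{lemma}\label{dominance}
Let $N\ge d\ge1$, and let $z_1,\dots,z_r\in K\sm\{0\}$ satisfy $N\le o(z_1)<\dots<o(z_r)$. If $\alpha\prec\beta$ have total degree at most $d$, then
\[
z^\beta\le\varepsilon_N z^\alpha,\qquad\text{where }\varepsilon_N=2q_{N-1}^{\,N+1-d}.
\]
\end{lemma}
\begin{proof}
Let $i$ be the last index where $\alpha$ and $\beta$ differ, and let $n=o(z_i)$. Then $z_i<2q_{n-1}^{\,n+1}$, and $q_{n-1}\le z_j<1$ for $j<i$. Hence
\[
z^\beta/z^\alpha\le z_i\,q_{n-1}^{-d}\le 2q_{n-1}^{\,n+1-d}\le\varepsilon_N.\qedhere
\]
\end{proof}

\begin{lemma}\label{trace}
The intersection of a $\emptyset$-semialgebraic subset of $\R^k$ with $K^k$ is regular.
\end{lemma}
\begin{proof}
By quantifier elimination for $\Rb$ and Fact \ref{buchi}, it suffices to consider the set $\{y\in K^k:P(y)>0\}$, where $P\in\Z[y]$ has degree at most $d\ge1$. Fix $N\ge d$. Given $y\in K^k$, let $w\in K^k$ be obtained by deleting its digits at positions $\ge N$. For every non-zero letter $e\in\{0,1\}^k$, let $z_e$ be the sum of those $q_n$ with $n\ge N$ such that the $n$-th letter of $y$ is $e$. Then
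\[
y=w+\sum_e z_e\,e,\qquad P(y)=\sum_\alpha c_\alpha(w)z^\alpha,
\]
where the $c_\alpha$ are integer polynomials of degree at most $d$ that depend only on $P$. Since $w\in[0,1]^k$, we have $\sum_\alpha|c_\alpha(w)|\le C$ for a constant $C$ independent of $N$. Since $w\in q_{N-1}\Z^k$, each $c_\alpha(w)$ is either zero or at least $q_{N-1}^d$ in absolute value. Choose $N$ so large that $C\varepsilon_N<q_{N-1}^d$.

The $z_e$ have pairwise disjoint supports. Discard the monomials that involve a vanishing $z_e$, and order the remaining $z_e$ by $o(z_e)$. By Lemma \ref{dominance}, the sign of $P(y)$ is that of $c_\alpha(w)$ for the $\prec$-least remaining $\alpha$ with $c_\alpha(w)\ne0$, and it is $0$ if there is no such $\alpha$. So the sign depends only on $w$ and on the list of non-zero letters occurring from position $N$ on, in order of first occurrence. A finite automaton can record these data, and its state is eventually constant.
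\end{proof}

\subsection{Small sets}

\begin{defn}
Let $P\in\Z[x,y,u]$, where $x,y,u$ have lengths $m$, $k$ and $n\ge1$, respectively. For $a\in\R^m$, we let
\[
Z_P(a)=\{u\in\R^n:\text{for some $y\in K^k$, }P(a,y,u)=0\text{ and }P(a,y,-)\not\equiv0\}.
\]
\end{defn}

\begin{lemma}\label{small}
For every $P$ as above, there is a finite set $P^*\sub\Z[x,y,u]$ such that for all $a\in\R^m$,
\[
\cl\big(Z_P(a)\big)\sub\bigcup_{Q\in P^*}Z_Q(a).
\]
Moreover, $Z_P(a)$ is nowhere dense.
\end{lemma}
\begin{proof}
Let $e$ range over $\{-1,0,1\}^k\sm\{0\}$, and write
\[
P\Big(x,\ y+\sum_e z_e\,e,\ u\Big)=\sum_\alpha Q_\alpha(x,y,u)z^\alpha.
\]
We let $P^*$ be the set of the $Q_\alpha$. Suppose that $u_j\in Z_P(a)$, with witness $y_j\in K^k$, and that $u_j\to u$. We may assume that $y_j\to y\in K^k$. Let $z_{j,e}$ be the sum of those $q_i$ such that the $i$-th letter of $y_j$ minus the $i$-th letter of $y$ equals $e$. Then $y_j=y+\sum_e z_{j,e}\,e$. For fixed $j$, the $z_{j,e}$ have disjoint supports, and they tend to $0$ as $j\to\infty$.

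Passing to a subsequence, we may assume that the set of $e$ with $z_{j,e}\ne0$, and its ordering by $o(z_{j,e})$, do not depend on $j$. Consider only monomials in these variables. Since $P(a,y_j,-)\not\equiv0$, there is a $\prec$-least $\alpha$ with $Q_\alpha(a,y,-)\not\equiv0$. Divide the equation $P(a,y_j,u_j)=0$ by $z_j^\alpha$ and let $j\to\infty$. By Lemma \ref{dominance}, we obtain $Q_\alpha(a,y,u)=0$. Hence $u\in Z_{Q_\alpha}(a)$.

For the last clause, it now suffices to prove that every $Z_Q(a)$ is Lebesgue null. If $u\in Z_Q(a)$ with witness $y$, then there are $i$ and an iterated derivative $Q'$ of $Q$ in the variables $u$ (possibly $Q$ itself) such that
\[
Q'(a,y,u)=0\quad\text{and}\quad\frac{\partial Q'}{\partial u_i}(a,y,u)\ne0.
\]
By the implicit function theorem, the set of $(y,u)\in\R^{k+n}$ satisfying these two conditions is covered by countably many graphs on which $u_i$ is a Lipschitz function of the other coordinates. So $Z_Q(a)$ is covered by countably many Lipschitz images of subsets of $K^k\times\R^{n-1}$. For every $l$, the set $K^k$ is covered by $2^{kl}$ cubes of side $2q_l$. Hence $K^k\times\R^{n-1}$ has Hausdorff dimension $n-1$, and $Z_Q(a)$ is null.
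\end{proof}

The next lemma allows us to replace a real variable by variables ranging over $K$.

\begin{lemma}\label{replace}
Let $P_1,\dots,P_r\in\Z[x,y,u]$, where $u$ is a single variable. There are finitely many $\emptyset$-semialgebraic functions $f_j:\R^{m+2k}\to\R$ with the following property. For all $a\in\R^m$ and $b\in\R$, there are $j$ and $z\in K^{2k}$ such that, for all $i$ and all $y\in K^k$, the numbers $P_i(a,y,b)$ and $P_i(a,y,f_j(a,z))$ have the same sign.
\end{lemma}
\begin{proof}
Let $C=\bigcup_i\cl(Z_{P_i}(a))$. By Lemma \ref{small}, every point of $C$ is a root of a non-zero polynomial $Q(a,z,-)$, where $Q\in\bigcup_iP_i^*$ and $z\in K^k$. These roots are given by finitely many $\emptyset$-semialgebraic functions $\rho$ of $(a,z)$. So if $b\in C$, we can take $f_j(a,z)=b$.

Otherwise, let $I$ be the component of $\R\sm C$ containing $b$. Each $P_i(a,y,-)$ is either identically zero or has no zero in $I$, so its sign is constant on $I$. The finite endpoints of $I$ lie in $C$. Hence $I$ contains a point of one of the forms $\frac12(\rho(a,z)+\rho'(a,z'))$, $\rho(a,z)\pm1$, or $0$.
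\end{proof}

\subsection{Definable sets}
We call a formula \emph{bounded} if it has the form
\[
\mathsf Q_1y_1\in K\ \dots\ \mathsf Q_ky_k\in K\ \ \theta(x,y),
\]
where the $\mathsf Q_i$ are quantifiers and $\theta$ is a quantifier-free formula of ordered rings.

\begin{prop}\label{base}
In $\CR_0$, every formula is equivalent to a bounded one. Moreover:
\begin{enumerate}
\item For every formula $\varphi(x,u)$, there are $l$ and finitely many $\emptyset$-semialgebraic maps $f_j$ such that, whenever $\varphi(a,\R^n)$ is non-empty, it contains $f_j(a,z)$ for some $j$ and some $z\in K^l$.
\item For every formula $\varphi(x,y)$, there are $l$ and finitely many regular sets $S_j\sub K^l\times K^k$ such that every $\varphi(a,K^k)$ equals a fiber $(S_j)_z$, for some $j$ and some $z\in K^l$.
\item For every formula $\varphi(x,u,y)$ and every $a$, the map $u\mapsto\varphi(a,u,K^k)$ is locally constant on a dense open subset of $\R^n$.
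\end{enumerate}
In particular, $\CR_0$ is noiseless.
\end{prop}
\begin{proof}
Up to equivalence, the bounded formulas include the atomic ones and are closed under boolean operations. Let $\psi(x,u)$ be bounded, with $u$ a single variable. Apply Lemma \ref{replace} to the polynomials occurring in $\psi$. Then $\exists u\,\psi(x,u)$ is equivalent to
\[
\bigvee_j\exists z\in K^{2k}\ \psi(x,f_j(x,z)),
\]
which is equivalent to a bounded formula by quantifier elimination for $\Rb$. This proves the first assertion. It also proves (1) for $n=1$, and the general case of (1) follows by choosing one coordinate at a time.

(2) Let $\theta(x,y)$ be a quantifier-free formula of ordered rings. We claim that there are finitely many such formulas $\theta_j(z,y)$ with the property that, for every $a$, there are $j$ and $z\in K^l$ with $\theta(a,K^k)=\theta_j(z,K^k)$. We use induction on the length of $x=(x',x_m)$. By Lemma \ref{replace}, we may replace $a_m$ by $f_j(a',z)$, for suitable $j$ and $z\in K^{2k}$. We then apply the inductive hypothesis to quantifier-free equivalents of the formulas $\theta(x',f_j(x',z),y)$, with $(z,y)$ in the role of $y$. This proves the claim.

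Now take $\varphi$ bounded, and apply the claim to its quantifier-free part, including the quantified variables among the $y$. The conclusion follows from Lemma \ref{trace} and Fact \ref{buchi}.

(3) Take $\varphi$ bounded, with quantified variables $y'$ and polynomials $P_i(x,y,y',u)$. By Lemma \ref{small}, the complement $U$ of $\bigcup_i\cl(Z_{P_i}(a))$ is dense and open. On each component of $U$, the sign of $P_i(a,y,y',-)$ is constant, for all $i$ and all tuples $y,y'$ from $K$. Hence so is the set $\varphi(a,u,K^k)$.

The last assertion is the case $k=0$ of (3).
\end{proof}

\section{Generic functions}\label{sec-generic}

We now bring in the sort $\Omega$. A formula with variables in $\Omega$ can be pulled back to $K$, so Proposition \ref{base} applies to it.

\subsection{Wide sets}

\begin{defn}
Let $k\ge1$. A set $S\sub\Omega^k$ is \emph{$N$-wide} if it contains $N$ tuples whose $kN$ coordinates are all distinct. It is \emph{wide} if it is $N$-wide for every $N$. A tuple $\omega\in\Omega^k$ is \emph{new over} $E\sub\Omega$ if its coordinates are distinct and lie outside $E$.
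\end{defn}

\begin{lemma}\label{mixing}
For every $\CL_0$-formula $\varphi(x,\omega)$, there is $N$ with the following property. If $\varphi(a,\Omega^k)$ is $N$-wide, then for every $E\sub\Omega$ with $|E|<\cc$, it contains a tuple that is new over $E$. In particular, it is then wide.
\end{lemma}
\begin{proof}
Apply Proposition \ref{base}(2) to the formula $\varphi(x,[y])$, and choose B\"uchi automata for the resulting sets $S_j$. Let $N$ exceed the number of states of each of them. Suppose that $\varphi(a,\Omega^k)$ is $N$-wide, and that its preimage in $K^k$ is $(S_j)_z$. Take $y^1,\dots,y^N\in(S_j)_z$ whose $kN$ coordinates are pairwise inequivalent, and fix an accepting run on each word $(z,y^i)$.

At every position, two of these runs are in the same state. So there are two of the tuples, say $y$ and $y'$, whose runs are in the same state at infinitely many positions. Among these positions, choose $n_0<n_1<\cdots$ so that within every block $[n_p,n_{p+1})$:
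\begin{itemize}
\item both runs visit an accepting state, and
\item any two of the $2k$ coordinates of $(y,y')$ differ in some digit.
\end{itemize}
For $\sigma\sub\N$, let $y^\sigma\in K^k$ agree with $y'$ on the blocks indexed by $\sigma$, and with $y$ elsewhere. Splicing the two runs in the same way gives an accepting run on $(z,y^\sigma)$. Hence $\varphi(a,[y^\sigma])$ holds.

Any two coordinates of $y^\sigma$ differ in every block, so the coordinates of $[y^\sigma]$ are distinct. Moreover, $y^\sigma_i\sim y^\tau_i$ implies that $\sigma$ and $\tau$ differ by a finite set. So every element of $E$ is a coordinate of $[y^\sigma]$ for only countably many $\sigma$. Since $|E|\cdot\aleph_0<\cc$, some $[y^\sigma]$ is new over $E$.
\end{proof}

The case $k=1$ gives the following.

\begin{cor}\label{dichotomy}
Every countable $\CL_0$-definable subset of $\Omega$ is finite.
\end{cor}

\begin{defn}\label{def-generic}
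A function $g:\Omega\to\R$ is \emph{generic} if the following holds for every $\CL_0$-formula $\varphi(x,\omega,t)$, where $\omega$ and the real tuple $t$ have the same length, and for every $a$. If the set $\{\omega:\exists t\,\varphi(a,\omega,t)\}$ is wide, then $\varphi(a,\omega,g(\omega))$ holds for some $\omega$.
\end{defn}

By Lemma \ref{mixing}, we may replace `wide' in this definition by `$N$-wide', where $N$ depends only on $\varphi$. So genericity is expressed by a set of $\CL$-sentences. We let $T$ be the theory of $\CR_0$ together with these sentences. Generic functions will be constructed in Proposition \ref{existence}.

\subsection{Types}
Let $\CM\models T$. We call a subset $A$ of the two sorts of $\CM$ \emph{saturated for $g$}, or \emph{$g$-closed}, if
\[
\acl(A)\cap\Omega\sub A\quad\text{and}\quad g(A\cap\Omega)\sub A.
\]
Every countable set is contained in a smallest $g$-closed set, which is countable. A \emph{$g$-map} is an $\CL_0$-elementary map $f:A\to\CM'\models T$, with $A$ countable and $g$-closed, such that $f(g(\omega))=g(f(\omega))$ for all $\omega\in A\cap\Omega$. Since elementary maps preserve the number of solutions of an algebraic formula, the image of a $g$-map is $g$-closed, and its inverse is again a $g$-map.

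\begin{prop}\label{backforth}
Every $g$-map between $\aleph_1$-saturated models of $T$ is $\CL$-elementary.
\end{prop}
\begin{proof}
We show that the $g$-maps from $\CM$ to $\CM'$ have the back-and-forth property. By symmetry, it suffices to extend a $g$-map $f:A\to\CM'$ to a given countable $g$-closed set $B\supseteq A$. By saturation, we only need to satisfy finitely many of the requirements.

So let $c$ be a tuple from $A$, let $d$ be a real tuple from $B$, and let $\omega$ be a tuple of $k$ distinct elements of $(B\sm A)\cap\Omega$. Suppose that $\psi(c,d,\omega,g(\omega))$ holds, where $\psi$ is an $\CL_0$-formula. We may assume that $\psi$ records all equalities and inequalities between these elements. We need to find $d'$ and $\omega'$ in $\CM'$ with $\psi(f(c),d',\omega',g(\omega'))$. If $k=0$, this is possible because $f$ is $\CL_0$-elementary.

Let $k\ge1$, and let $\varphi(x,\omega,t)$ be the formula $\exists v\,\psi(x,v,\omega,t)$. Since $A$ is $g$-closed, no coordinate of $\omega$ is algebraic over $c$. By P.~M.~Neumann's lemma \cite{neumann}, the $\CL_0$-type of $\omega$ over $c$ therefore has realizations that avoid any given finite set. Hence the set defined by $\exists t\,\varphi(c,-,t)$ is wide. As $f$ is $\CL_0$-elementary, the same is true with $f(c)$ in place of $c$. Since $\CM'\models T$, there is $\omega'$ with $\varphi(f(c),\omega',g(\omega'))$, as required.
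\end{proof}

We denote by $\Omega_0$ the countable set $\acl(\emptyset)\cap\Omega$. The next corollary will be needed only in Section \ref{sec-opt}.

\begin{cor}\label{existential}
\leavevmode
\begin{enumerate}
\item Modulo $T$, every $\CL$-formula is equivalent to one of the form
\begin{equation}\label{eq-ex}
\exists\omega\,\varphi(x,\omega,g(\omega)),
\end{equation}
where $\varphi$ is an $\CL_0$-formula.
\item If $g$ and $g'$ are generic and vanish on $\Omega_0$, then $\CR_g\equiv\CR_{g'}$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Let $b$ and $b'$ be tuples in $\aleph_1$-saturated models of $T$, and suppose that $b'$ satisfies every formula of the form \eqref{eq-ex} that holds of $b$. The smallest $g$-closed set containing $b$ consists of the coordinates of $b$, some elements of $\Omega$, and their values under $g$. By saturation, there is a $g$-map on this set that sends $b$ to $b'$. By Proposition \ref{backforth}, $b$ and $b'$ have the same $\CL$-type. The formulas \eqref{eq-ex} are closed under conjunction and disjunction, up to equivalence, so (1) follows by compactness.

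(2) The identity on $\Omega_0\cup\{0\}$ is a $g$-map between $\aleph_1$-saturated elementary extensions of the two structures.
\end{proof}

\section{The main theorem}\label{sec-main}

\subsection{A structure theorem}
We first show that a generic function is invisible off nowhere dense sets.

\begin{theorem}\label{structure}
Let $g$ be generic, and let $X\sub\R^n$ be definable in $\CR_g$. Then there are $\CL_0$-definable sets $Y,Z\sub\R^n$, with $Z$ nowhere dense, such that $X\sm Z=Y\sm Z$.
\end{theorem}
\begin{proof}
Let $A$ be a countable $g$-closed subset of $\CR_g$ over which $X$ is definable. Let $\CM$ be an $\aleph_1$-saturated elementary extension of $\CR_g$. Then $A$ is also $g$-closed in $\CM$. Let $p(u)$ be the partial type over $A$ which says that $u$ lies in no nowhere dense subset of $\R^n$ that is $\CL_0$-definable over $A$.\medskip

\noindent\textbf{Claim.} \emph{If $b$ realizes $p$ in $\CM$, then $A\cup b$ is $g$-closed.}

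\begin{proof}[Proof of Claim]
Let $\omega\in\acl(A\cup b)$ be an element of the sort $\Omega$. We show that $\omega\in A$. Take an $\CL_0$-formula $\varphi$ and a tuple $c$ from $A$ such that $\varphi(c,b,\omega)$ holds and $\varphi(c,b,-)$ has $r<\infty$ solutions. Strengthening $\varphi$, we may assume that $\varphi(c,u,-)$ has at most $r$ solutions for every $u$.

Now work in $\CR_0$. Let $U$ be the set of points of $\R^n$ near which the map $u\mapsto\varphi(c,u,\Omega)$ is constant, and let
\[
E=\bigcup_{u\in U}\varphi(c,u,\Omega).
\]
Both sets are $\CL_0$-definable over $c$. The set $U$ is open, and it is dense by Proposition \ref{base}(3). Since $U$ has countably many components, $E$ is countable. By Corollary \ref{dichotomy}, $E$ is finite. Hence $E\sub A$, and the formula defining $E$ has no further solutions in $\CM$. Since $b$ realizes $p$, it satisfies the formula defining $U$. Therefore $\omega\in E\sub A$.
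\end{proof}

Suppose that $b$ and $b'$ realize $p$ and have the same $\CL_0$-type over $A$. By the Claim, the map that fixes $A$ and sends $b$ to $b'$ is a $g$-map. By Proposition \ref{backforth}, it is $\CL$-elementary. So, among the realizations of $p$, membership in $X$ depends only on the $\CL_0$-type over $A$. By compactness, there is a set $Y$, $\CL_0$-definable over $A$, that agrees with $X$ on all realizations of $p$. By compactness again, $X$ and $Y$ agree off a finite union $Z$ of the nowhere dense sets mentioned in $p$.
\end{proof}

\begin{cor}\label{noiseless}
If $g$ is generic, then $\CR_g$ is noiseless and its open core is $\CR_0$.
\end{cor}
\begin{proof}
Let $X,Y,Z$ be as in Theorem \ref{structure}. By Proposition \ref{base}, $Y$ has interior or is nowhere dense. In the first case $X\supseteq Y\sm Z$ has interior. In the second, $X\sub Y\cup Z$ is nowhere dense.

Now let $V\sub\R^n$ be open and definable in $\CR_g$. Let $X\sub\R^{2n}$ be the set of $(b,b')$ such that the box $\prod_i(b_i,b_i')$ is non-empty and contained in $V$, and take $Y,Z$ for this $X$. For every $x\in V$, the parameters of sufficiently small boxes around $x$ form a non-empty open subset of $X$, which is not contained in $Z$. Hence $V$ is the union of the boxes with parameters in $Y\sm Z$, and so it is $\CL_0$-definable. Conversely, $\CR_0$ is generated by closed sets.
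\end{proof}

For $s\in K$ and $0\le i<n$, let $s^{(i)}$ be the element of $K$ with support $\supp(s)\cap(n\N+i)$. The maps $s\mapsto s^{(i)}$ are continuous and, by Lemma \ref{digits}, $\CL_0$-definable. Given $g$, we define $G_n:K\to\R^n$ by
\[
G_n(s)=\big(g([s^{(0)}]),\dots,g([s^{(n-1)}])\big).
\]
Note that $G_1(s)=g([s])$.

\begin{lemma}\label{onto}
If $g$ is generic, then every $G_n$ is surjective.
\end{lemma}
\begin{proof}
The set $S=\{([s^{(0)}],\dots,[s^{(n-1)}]):s\in K\}$ is wide, as witnessed by elements $s$ whose supports are pairwise disjoint and meet every residue class modulo $n$ in an infinite set. Given $b\in\R^n$, apply Definition \ref{def-generic} to the formula `$\omega\in S$ and $t=b$'.
\end{proof}

\subsection{The construction}
To control the topological dimension, we make the graph of $G_1$ avoid a countable family of continuous curves over $K$.

\begin{lemma}\label{independent}
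There is a continuous injection $h:K\to\R$ whose image is algebraically independent over the field $\Q(K)$.
\end{lemma}
\begin{proof}
A tuple $u\in\R^n$ that is algebraically dependent over $\Q(K)$ belongs to $Z_P$ for some $P\in\Z[y,u]$. There are countably many such sets, and they are nowhere dense by Lemma \ref{small}. Let $C$ be given by Fact \ref{mycielski}, and let $h:K\to C$ be a homeomorphism.
\end{proof}

\begin{prop}\label{existence}
There is a generic $g:\Omega\to\R$ that vanishes on $\Omega_0$ and satisfies $g([s])-h(s)\notin\Q$ for all $s\in K$.
\end{prop}
\begin{proof}
Parameters from $\Omega$ can be replaced by representatives, so it suffices to verify Definition \ref{def-generic} for real tuples $a$. Let $(\varphi_\xi,a_\xi)_{\xi<\cc}$ list the pairs for which $\{\omega:\exists t\,\varphi_\xi(a_\xi,\omega,t)\}$ is wide. We start by putting $g=0$ on $\Omega_0$, and assign finitely many further values at each stage $\xi$.

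At stage $\xi$, let $F\sub\R$ be the real closure of $\Q(K,a_\xi)$. It has finite transcendence degree over $\Q(K)$, so $h(s)\in F$ for only finitely many $s\in K$. Let $E$ consist of the classes of these $s$, together with the classes on which $g$ is already defined. Then $|E|<\cc$. By Lemma \ref{mixing}, there is $\omega$, new over $E$, such that $\exists t\,\varphi_\xi(a_\xi,\omega,t)$. Apply Proposition \ref{base}(1), with $a_\xi$ and representatives of $\omega$ as parameters. It shows that the witness $t$ can be taken with all coordinates in $F$. We put $g(\omega_i)=t_i$ for each $i$. If $[s]=\omega_i$, then $h(s)\notin F$, and hence $g([s])-h(s)\notin\Q$.

Finally, we put $g=0$ on all remaining classes. Where $g([s])=0$, the last requirement holds because $h(s)$ is transcendental.
\end{proof}

\begin{theorem}[Main Theorem]\label{main}
Let $g$ be as in Proposition \ref{existence}, and let $G=G_1$.
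\begin{enumerate}
\item $\la\Rb,G\ra$ is noiseless, and its open core is $\la\Rb,K\ra$.
\item For every $n\ge1$, the definable map $G_n:K\to\R^n$ is surjective, and its graph $\Gamma_n$ satisfies
\[
\ind\Gamma_n=0,\qquad\dim\Gamma_n=\Dim\Gamma_n=n.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Statement (1) is Corollary \ref{noiseless}, and $G_n$ is surjective by Lemma \ref{onto}. The set $\Gamma_n\sub K\times\R^n$ has no interior and projects onto $\R^n$. So $\dim\Gamma_n=n$, and $\Dim\Gamma_n=n$ by Fact \ref{hmfact}. Finally, the map
\[
(s,t_0,\dots,t_{n-1})\mapsto\big(s,\ t_0-h(s^{(0)}),\ \dots,\ t_{n-1}-h(s^{(n-1)})\big)
\]
is a homeomorphism of $K\times\R^n$ onto itself. By Proposition \ref{existence}, it sends $\Gamma_n$ into $K\times(\R\sm\Q)^n$, which has a basis of clopen sets. Hence $\ind\Gamma_n=0$.
\end{proof}

\subsection{Corollaries of the Main Theorem}
Let $\CR_0^\#$ be the expansion of $\Rb$ by all subsets of all powers of $K$. Friedman--Miller \cite{fm} prove that such an expansion is noiseless, provided that $f(K^k)$ is nowhere dense for every semialgebraic $f:\R^k\to\R$. This holds by Lemma \ref{small}, since $f(K^k)$ is contained in finitely many sets of the form $Z_P(a)$. Statement (3) below shows that their theorem does not extend from o-minimal to noiseless structures.

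\begin{cor}\label{consequences}
Let $g$ be generic.
\begin{enumerate}
\item For every $n$, $\CR_g$ defines a continuous bijection from a set of naive dimension $n$ onto a set of naive dimension $0$.
\item $\CR_g$ defines a surjection $\R\to\R^2$. Hence it admits no dimension function in the sense of van den Dries \cite{vdd}.
\item $\CR_g$ and $\CR_0^\#$ are both noiseless, but the structure they generate together defines every subset of every $\R^n$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), project the graph of $G_n$ onto $K$. For (2), extend $G_2$ by $0$ outside $K$. A dimension function assigns $n$ to $\R^n$ and does not increase under definable maps. For (3), every $X\sub\R^n$ is the image under $G_n$ of the subset $G_n^{-1}(X)$ of $K$.
\end{proof}

\section{Optimality}\label{sec-opt}

\subsection{The shape of the example}
Every fiber of $G$ is dense in the Cantor set $K$. We show that this feature is unavoidable.

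\begin{prop}\label{shape}
In a noiseless expansion of $\Rb$, let $X\sub\R$ be nowhere dense, and let $f:X\to\R$ be a definable function whose image has interior. Then there are an open interval $I$ and a non-empty perfect set $C$ such that $\cl(f^{-1}(t))=C$ for all $t\in I$.
\end{prop}
\begin{proof}
For $b<b'$ in $\R\sm\cl(X)$, let $W_{b,b'}=f(X\cap(b,b'))$. This set depends only on the components of $\R\sm\cl(X)$ that contain $b$ and $b'$, so there are countably many such sets. By noiselessness, each has nowhere dense boundary. The union $W$ of these boundaries is definable and meager, and hence nowhere dense.

Let $I\sub f(X)$ be an open interval disjoint from $W$. Each $W_{b,b'}$ either contains $I$ or is disjoint from it. Since the intervals $(b,b')$ form a basis of $\R$, the set $C=\cl(f^{-1}(t))$ is the same for all $t\in I$. An isolated point of $C$ would lie in all these fibers, which is impossible.
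\end{proof}

\begin{cor}\label{skolem}
If $g$ is generic, then no noiseless expansion of $\CR_g$ has definable Skolem functions.
\end{cor}
\begin{proof}
Otherwise, there is a definable $X\sub K$ on which $G_1$ is a bijection onto $\R$, contradicting Proposition \ref{shape}.
\end{proof}

\subsection{Coincidence of dimensions is not elementary}
We now vary the construction so that definable sets have the largest possible topological dimension. Recall that a \emph{partition} between two disjoint closed sets $A$ and $B$ is a closed set whose complement is the union of two disjoint open sets containing $A$ and $B$, respectively.

\begin{fact}[{\cite[1.5.13 and 1.8.1]{engelking}}]\label{partitions}
Let $k\ge1$.
\begin{enumerate}
\item Let $X\sub\R^n$ with $\ind X<k$, and let $(A_i,B_i)$, for $1\le i\le k$, be pairs of disjoint closed subsets of $\R^n$. Then there are partitions $L_i$ between $A_i$ and $B_i$ in $\R^n$ with $X\cap L_1\cap\dots\cap L_k=\emptyset$.
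\item If, for each $i$, $L_i$ is a partition of a $k$-dimensional closed box between its $i$-th pair of opposite faces, then $L_1\cap\dots\cap L_k\ne\emptyset$.
\end{enumerate}
\end{fact}

For an $\CL_0$-definable set $Y\sub\R^n\times\Omega^l\times\R^l$ and $g:\Omega\to\R$, we write
\[
Y^g=\{x\in\R^n:\exists\omega\ (x,\omega,g(\omega))\in Y\}.
\]
If $k\le n$ and $u\in\R^k$, we let $Y(u)$ be the set of $\omega$ such that $((u,v),\omega,t)\in Y$ for some $v$ and $t$.

\begin{lemma}\label{sections}
For $Y$ as above and $1\le k\le n$, there is a dense open set $U\sub\R^k$ with the following property. If $B\sub U$ is a closed box and $\omega\in Y(u_0)$ for some $u_0\in B$, then there are continuous maps $v$ and $t$ on $B$ such that $((u,v(u)),\omega,t(u))\in Y$ for all $u\in B$.
\end{lemma}
\begin{proof}
By Proposition \ref{base}(1), there are finitely many semialgebraic maps $f_j$ such that, whenever $[s]\in Y(u)$, a witness $(v,t)$ can be taken of the form $f_j(u,s,z)$, with $z$ a tuple from $K$. Consider the following two sets of tuples $(s,z)$ from $K$:
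\begin{itemize}
\item those for which $f_j(u,s,z)$ witnesses $[s]\in Y(u)$, and
\item those for which $f_j(-,s,z)$ is continuous at $u$.
\end{itemize}
By Proposition \ref{base}(3), there is a dense open set $U$ on which, for all $j$, both sets are locally constant in $u$. A semialgebraic map is continuous at a dense set of points. Hence every $f_j(-,s,z)$ is continuous at every point of $U$. Since $B$ is connected, any $f_j(-,s,z)$ that gives a witness at $u_0$ does so throughout $B$.
\end{proof}

\begin{theorem}\label{second}
Let $g$ be as in Theorem \ref{main}. There is a generic $g'$ such that $\CR_{g'}\equiv\CR_g$, and $\ind X=\dim X=\Dim X$ for every non-empty $X\sub\R^n$ definable in $\CR_{g'}$.
\end{theorem}
\begin{proof}
Let $Y\sub\R^n\times\Omega^l\times\R^l$ be $\CL_0$-definable, with $n\ge0$ and $l\ge1$, and let $C\sub\R^n$ be closed. Call the pair $(Y,C)$ \emph{admissible} if, for every $E\sub\Omega$ with $|E|<\cc$, there is $(x,\omega,t)\in Y$ with $x\in C$ and $\omega$ new over $E$. There are $\cc$ admissible pairs. By recursion as in Proposition \ref{existence}, now ignoring $h$, we obtain $g'$ that vanishes on $\Omega_0$ and satisfies
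\begin{equation}\label{eq-adm}
Y^{g'}\cap C\ne\emptyset\quad\text{for every admissible pair }(Y,C).
\end{equation}
By Lemma \ref{mixing}, the case $n=0$ of \eqref{eq-adm} says that $g'$ is generic. So $\CR_{g'}$ is noiseless, and $\CR_{g'}\equiv\CR_g$ by Corollary \ref{existential}(2).

By Fact \ref{hmfact}, it remains to prove that $\ind X\ge\dim X$ for every definable $X\sub\R^n$. Let $k=\dim X\ge1$. We may assume that $\pi(X)$ has interior, where $\pi$ is the projection onto the first $k$ coordinates. Consider the $\CL_0$-definable sets $Y\sub\R^n\times\Omega^l\times\R^l$, with $l\ge0$, such that
\begin{enumerate}
\item[(a)] the coordinates of $\omega$ are distinct for every $(x,\omega,t)\in Y$, and
\item[(b)] $Y^{g'}\sub X$, and $\pi(Y^{g'})$ has interior.
\end{enumerate}
Such a set exists. Indeed, by Corollary \ref{existential}(1), and after splitting into cases according to the equalities among the $\omega_i$, the set $X$ is a finite union of sets $Y^{g'}$ with $Y$ satisfying (a). By noiselessness, one of them satisfies (b).

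Choose $Y$ with $l$ minimal, and let $U$ be given by Lemma \ref{sections}. Take a closed box
\[
B=\prod_{i=1}^k[b_i,b_i']\sub U\cap\pi(Y^{g'})
\]
with interior. By that lemma, the set $S=Y(u)$ is the same for all $u\in B$. If $l=0$, the lemma also shows that $X$ contains the graph of a continuous map on $B$, and so $\ind X\ge k$. Assume from now on that $l\ge1$.\medskip

\noindent\textbf{Claim.} \emph{$S$ is wide.}

\begin{proof}[Proof of Claim]
Suppose not. By (a), there is a finite set $E\sub\Omega$ that contains a coordinate of every tuple in $S$. For $i\le l$ and $e\in E$, let $Y_{i,e}$ be obtained from $Y$ by substituting the parameters $e$ and $g'(e)$ for $\omega_i$ and $t_i$. Each $Y_{i,e}$ is $\CL_0$-definable and satisfies (a), and $Y_{i,e}^{g'}\sub X$. The finitely many sets $\pi(Y_{i,e}^{g'})$ cover $B$, so one of them has interior. This contradicts the minimality of $l$.
\end{proof}

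Assume, towards a contradiction, that $\ind X<k$. By Fact \ref{partitions}(1), there are partitions $L_i$ in $\R^n$ between the half-spaces $x_i\le b_i$ and $x_i\ge b_i'$ such that $C=L_1\cap\dots\cap L_k$ is disjoint from $X$. We show that $(Y,C)$ is admissible.

Let $E\sub\Omega$ with $|E|<\cc$. By the Claim and Lemma \ref{mixing}, some $\omega\in S$ is new over $E$. Let $v$ and $t$ be the continuous maps on $B$ given by Lemma \ref{sections} for this $\omega$. The preimages of the $L_i$ under $u\mapsto(u,v(u))$ are partitions of $B$ between its opposite faces. By Fact \ref{partitions}(2), they have a common point $u$. Then $((u,v(u)),\omega,t(u))\in Y$ and $(u,v(u))\in C$, as required.

By \eqref{eq-adm}, the set $Y^{g'}\sub X$ meets $C$, a contradiction.
\end{proof}

Since $g'$ is generic, Corollaries \ref{consequences} and \ref{skolem} apply to it. So even the agreement of all three dimensions on definable sets does not imply their invariance under definable bijections.

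\subsection{Open questions}
Our constructions use the axiom of choice, and a generic function is never Borel. Indeed, suppose that $G_1$ has the Baire property as a function on $K$. Being constant on $\sim$-classes, it is then constant on a comeager subset of $K$. Every comeager subset contains the set of all $s$ that agree with some fixed point outside some infinite set of positions. The image of the latter set in $\Omega$ is wide and $\CL_0$-definable, so a generic function takes every value on it.

\begin{question}
Suppose that a noiseless expansion of $\Rb$ defines only Borel sets. Do $\ind$ and $\Dim$ agree on all its definable sets?
\end{question}

By Proposition \ref{shape}, a definable surjection from a nowhere dense set onto an interval must have infinite fibers. In our examples, all fibers have size $\cc$.

\begin{question}
Can a noiseless expansion of $\Rb$ define such a surjection with countable fibers?
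\end{question}

\end{document}
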